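\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eq}{x^{\ast}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\GI}{\Gamma_{\mathrm{I}}}
\newcommand{\GII}{\Gamma_{\mathrm{II}}}
\newcommand{\GIII}{\Gamma_{\mathrm{III}}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }
\DeclareMathOperator*{\argmax}{arg\,max}
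\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title[Mixed equilibria under no-regret learning]
{Mixed Nash equilibria under no-regret learning:\\
Null basins and stable exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 91A26, 37N40; Secondary 34D23, 68Q32.}
\keywords{Follow the regularized leader; mixed equilibria; basins of attraction; degenerate games.}

\begin{abstract}
Flokas, Vlatakis-Gkaragkounis, Lianeas, Mertikopoulos and Piliouras proved that, in generic finite games, an asymptotically stable point of follow the regularized leader (FTRL) is a strict Nash equilibrium. We strengthen the conclusion of this theorem and settle whether its genericity hypothesis can be dropped. For entropic and non-steep regularizers, the initial conditions that converge to a given mixed quasi-strict equilibrium form a Lebesgue null set; for some Tsallis entropies this is false. For entropic and non-steep regularizers we also show that asymptotic stability is equivalent to strictness in \emph{every} two-player game. With three players the equivalence fails for every regularizer. Even mixed equilibria can be stable: we give a three-player game with a mixed equilibrium that is globally asymptotically stable under exponential weights, and a five-player game in which this holds for all regularizers.
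\end{abstract}

\maketitle

\section{Introduction}

A player who minimizes regret does asymptotically as well as the best fixed action. The standard way to obtain this guarantee is \emph{follow the regularized leader} (FTRL), a family that contains exponential weights and lazy gradient descent \cite{SS}. The guarantee concerns time averages, and no uncoupled dynamics can lead the strategies themselves to Nash equilibrium in all games \cite{HMC}. One is therefore led to ask which equilibria can be learned.

The accepted answer is that of Flokas et al.\ \cite[Theorem~2]{FVLMP}: an equilibrium that is asymptotically stable under FTRL must be strict, so it cannot be mixed. This answer has two limitations. First, a point that is not asymptotically stable may still attract an open set of initial conditions, and a randomly initialized learner would then find it with positive probability. Second, the theorem assumes that all equilibria are quasi-strict. It is commonly quoted without this qualification, although payoff ties are routine in auctions, in voting and in normal forms of extensive games. This leaves two questions:
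\begin{center}
\emph{Can a mixed equilibrium attract a set of positive measure?}\\
\emph{Does asymptotic stability imply strictness in every game?}
\end{center}

\para{Our contributions}
Call a regularizer \emph{fast} if the influence of an action decays exponentially as its score falls behind (Definition~\ref{def:fast}). The entropy and all non-steep regularizers of \cite{FVLMP} are fast. For this class, our answers are as follows.
\begin{center}
\smallskip
\begin{tabular}{ll}
\textbf{Generic games:} & basin of positive measure $\iff$ strict equilibrium.\\
\textbf{All two-player games:} & asymptotically stable $\iff$ strict equilibrium.\\
\textbf{Three or more players:} & the second equivalence is false.
\end{tabular}
\smallskip
\end{center}
The first line is Theorem~\ref{thm:null}. It requires neither Lyapunov stability nor an unstable eigenvalue. Some condition on the regularizer is necessary, since under certain Tsallis entropies a mixed quasi-strict equilibrium attracts an open set (Proposition~\ref{prop:tsallis}). The second line is Theorem~\ref{thm:two}.

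The third line is Theorem~\ref{thm:stable}, and it holds for all regularizers. The failure is not confined to pure equilibria with ties. We construct a game in which a \emph{mixed} equilibrium is stable and attracts \emph{every} orbit of \emph{every} FTRL dynamics. What remains true in all games, for all regularizers, is that only strict equilibria attract \emph{uniformly} (Proposition~\ref{prop:uniform}).

\para{Related work}
Volume arguments against mixed equilibria originate in the study of the replicator dynamics \cite{RW,HS}. They were carried over to regularized learning in \cite{CGM,MPP,FVLMP}, while the stability of strict equilibria was proved in \cite{CGM,MS}. Later work extended the equivalence between stability and strictness to noisy and payoff-based feedback \cite{GVM,CLM}, and to faces and more general sets \cite{BM,ALM}. Theorem~\ref{thm:stable} shows that, for the deterministic dynamics, any such equivalence must either restrict ties or strengthen the notion of stability.

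Closest to Theorem~\ref{thm:null} are two results for special classes of games. In generic congestion games, almost all replicator orbits avoid mixed equilibria because these are linearly unstable \cite{KPT}. In zero-sum games with an interior equilibrium, almost all FTRL orbits are recurrent \cite{MPP}. The recurrence argument applies near any fully mixed equilibrium \cite{FVLMP}. The main new case in Theorem~\ref{thm:null} is a partially mixed equilibrium with no unstable eigenvalue.

Cressman and Schlag \cite{CS} studied stability with respect to interior orbits for components of equilibria in extensive games. The threshold between two and three players has a static precedent: every bimatrix game has a quasi-strict equilibrium \cite{Nor}, whereas some three-player games have none \cite{vD}. We know of no earlier example of a mixed equilibrium that is asymptotically stable under FTRL.

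\section{Preliminaries}

\para{Notation}
We write $|\cdot|$ for a Euclidean norm, $\ri$ for the relative interior and $\vol$ for Lebesgue measure. Constants may change from line to line.

\para{The game}
Each player $i=1,\dots,N$ has a finite action set $\A_i$ and a strategy space $\X_i=\Delta(\A_i)$. We set $\X=\prod_i\X_i$ and $\Y=\prod_i\R^{\A_i}$. The expected payoff of action $\alpha\in\A_i$ at $x\in\X$ is $v_{i\alpha}(x)$. It does not depend on $x_i$ and is affine in each of the other strategies. The game is \emph{polymatrix} if $v$ is jointly affine in $x$, which is always so when $N=2$.

A profile $\eq$ is a \emph{Nash equilibrium} if every action in $\supp(\eq_i)$ maximizes $v_{i\alpha}(\eq)$, for every $i$. It is \emph{quasi-strict} if there are no other maximizers. It is \emph{pure} if all supports are singletons and \emph{mixed} otherwise, and it is \emph{strict} if it is pure and quasi-strict. We call a game \emph{generic} if it has finitely many equilibria, all quasi-strict. Almost every game is generic \cite{Har}.

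\para{No-regret learning via regularization}
A \emph{regularizer} is a continuous function $h_i\colon\X_i\to\R$ that is $K$-strongly convex for some $K>0$. It is \emph{smooth} if its restriction to the relative interior of each face is $C^2$. Different players may use different regularizers, and we write $h(x)=\sum_ih_i(x_i)$. The \emph{choice map} of player $i$ is
\[
Q_i(y_i)=\argmax_{x_i\in\X_i}\{\ip{y_i}{x_i}-h_i(x_i)\},
\]
and the dynamics are
\begin{equation}\label{eq:FTRL}\tag{FTRL}
\dot y(t)=v(x(t)),\qquad x(t)=Q(y(t)),\qquad y(0)\in\Y .
\end{equation}
By standard convex analysis \cite{Roc,MS}, $Q_i$ is Lipschitz, its image contains $\ri\X_i$, and it is the gradient of $h_i^*(y_i)=\max_{x_i}\{\ip{y_i}{x_i}-h_i(x_i)\}$. In particular, \eqref{eq:FTRL} defines a global flow on $\Y$.

\begin{example}
The entropy $\sum_\alpha x_\alpha\log x_\alpha$ gives exponential weights, $Q(y)_\alpha\propto e^{y_\alpha}$. The penalty $\frac12|x|^2$ gives the Euclidean projection onto the simplex. The Tsallis entropy with parameter $q\in(0,1)$ is $-q^{-1}\sum_\alpha x_\alpha^q$. All three are smooth and H\"older continuous.
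\end{example}

\section{Fast and slow regularizers}

\subsection{Scores and faces}\label{sec:faces}
Fix nonempty sets $S_i\subseteq\A_i$. Let $Q^S$ be the choice map obtained by maximizing over the face $\prod_i\Delta(S_i)$ only. Choice maps depend only on score differences, so we subtract from each $y_i$ the score of a reference action in $S_i$, as in \cite{MPP,FVLMP}. The remaining coordinates are
\[
\zeta=(w,z)\in\R^k\times\R^\ell,\qquad k=\textstyle\sum_i(|S_i|-1),
\]
where $w$ collects the actions in $S$ and $z$ collects those outside $S$.

In these coordinates \eqref{eq:FTRL} reads $\dot\zeta=V(\zeta)$; we denote its flow by $\Phi_t$. Replacing $Q$ by $Q^S$ gives a field that does not depend on $z$, namely
\[
V^S(w,z)=(f(w),g(w)).
\]
We write $\Psi_t$ for the flow of $V^S$ and $\psi_t$ for that of $f$. Thus $\psi_t$ is FTRL in the game restricted to $S$.

\subsection{The fast/slow dichotomy}
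We drop the player index in this subsection. For a nonempty $S\subsetneq\A$, put
\[
\gap_S(y)=\max_{\alpha\in S}y_\alpha-\max_{\beta\notin S}y_\beta .
\]
For every regularizer, $Q-Q^S$ tends to zero as the gap grows (Lemma~\ref{lem:tail}). Our results depend on the speed of this convergence.

\begin{definition}\label{def:fast}
A smooth regularizer is \emph{fast} if there are $C,c>0$ such that
\[
|Q(y)-Q^S(y)|\le Ce^{-c\gap_S(y)}\qquad\text{for all $y$ and $S$}.
\]
Otherwise it is \emph{slow}.
\end{definition}

The entropy is fast, by the formula for its choice map. A smooth Lipschitz regularizer is fast because $Q=Q^S$ once the gap is large (Lemma~\ref{lem:tail}). This covers the non-steep regularizers of \cite{FVLMP}, whose gradient is bounded and whose Hessian extends continuously to the boundary. The Tsallis entropies are slow.

For a player with two actions $0$ and $1$, the probability of action $1$ is $\chi(y_1-y_0)$, where $\chi$ is Lipschitz, nondecreasing and takes every value in $(0,1)$. We call the regularizer \emph{log-Lipschitz} if $\chi'\le\Lambda\chi$ almost everywhere, for some constant $\Lambda$. This holds for the entropy and the Tsallis entropies. It holds more generally for the steep regularizers of \cite[Appendix~B]{FVLMP}. Indeed, their inverse Hessian $H$ is Lipschitz with $H_{11}=0$ at $x_1=0$, and $\chi'\le H_{11}$ by the Cauchy--Schwarz inequality.

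\section{Convergence analysis and results}

\subsection{Notions of stability}
The \emph{basin} of $\eq\in\X$ is the set $\B(\eq)$ of all $y(0)\in\Y$ for which $x(t)\to\eq$. If it is nonempty, then $\eq$ is a Nash equilibrium (Lemma~\ref{lem:tail}). We say that $\eq$ is:
\begin{itemize}
\item \emph{stable} if, for each neighborhood $U$ of $\eq$, all orbits with $Q(y(0))$ close enough to $\eq$ satisfy $x(t)\in U$ for all $t\ge0$;
\item \emph{attracting} if $\B(\eq)\supseteq Q^{-1}(U)$ for some neighborhood $U$ of $\eq$, and \emph{uniformly attracting} if the convergence is uniform over $Q^{-1}(U)$;
\item \emph{asymptotically stable} if it is stable and attracting, and \emph{globally} so if moreover $\B(\eq)=\Y$.
\end{itemize}

This is the definition of asymptotic stability in \cite[Section~4.1]{FVLMP}. It refers only to actual orbits of \eqref{eq:FTRL}. For Lipschitz regularizers $Q$ is onto, so every point of $\X$ is an admissible start. For steep regularizers only fully mixed starts occur. In the steep case one can instead extend the flow continuously to the boundary of $\X$ and require boundary orbits to converge as well, as is done in \cite{RW} and in the proofs of \cite[Appendix~E]{FVLMP}. By compactness, that stronger notion implies uniform attraction.

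\subsection{Volume preservation and uniform attraction}
The flows $\Phi_t$, $\Psi_t$ and $\psi_t$ preserve volume (\cite{FVLMP}; see Lemma~\ref{lem:volume}). Uniform attraction passes from $\Phi_t$ to $\psi_t$, so the classical argument on faces applies to it with no further hypothesis.

\begin{proposition}\label{prop:uniform}
In every game and for all regularizers, a point is uniformly attracting if and only if it is a strict equilibrium. Such a point is also stable.
\end{proposition}

Ordinary attraction does not pass to faces. Near a boundary point the scores $z$ are unbounded, and a set of orbits may shrink in $w$ while it spreads in $z$. The remaining results determine when this can happen.

\subsection{The basin of a mixed equilibrium}

\begin{theorem}\label{thm:null}
Let $\eq$ be a mixed quasi-strict equilibrium. Then $\vol\B(\eq)=0$ in each of the following cases:
\begin{enumerate}
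\item[(a)] the regularizers are fast;
\item[(b)] the regularizers are smooth and H\"older continuous, the game is polymatrix, and $\eq$ is an isolated equilibrium.
\end{enumerate}
\end{theorem}

A generic game has finitely many equilibria, so we obtain:

\begin{corollary}\label{cor:generic}
In a generic game with fast regularizers, for almost every $y(0)$, the orbit $x(t)$ either converges to a strict equilibrium or does not converge. In a generic two-player game this holds for all smooth H\"older continuous regularizers.
\end{corollary}

Theorem~\ref{thm:null} contains the non-steep case of \cite[Theorem~2]{FVLMP}, and Proposition~\ref{prop:uniform} contains the steep case as proved there.

The difficult case of (a) is the one where the linearization of $f$ has purely imaginary spectrum. There we run the true flow forward and the face flow backward, as in the construction of wave operators in scattering theory. The map $\Psi_{-T}\circ\Phi_T$ preserves volume and moves $z$ by a bounded amount, so nothing can compensate for the shrinking in $w$. For slow regularizers, the conclusion itself may fail.

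\begin{proposition}\label{prop:tsallis}
For every $q\in(0,1/2)$ there is a $2\times2\times2\times2$ game with a mixed quasi-strict equilibrium whose basin has nonempty interior when all players use the Tsallis entropy with parameter $q$.
\end{proposition}

\subsection{The case of two-player games}
We now drop quasi-strictness. With two players, the conclusion of \cite{FVLMP} survives.

\begin{theorem}\label{thm:two}
In any two-player game with fast regularizers, a point is asymptotically stable if and only if it is a strict equilibrium. For isolated equilibria, this holds for all smooth H\"older continuous regularizers.
\end{theorem}

The proof rests on a theorem of the alternative. Suppose that $\eq$ is not quasi-strict. Then either some linear function of the scores is essentially monotone and prevents convergence, or a segment of quasi-strict equilibria issues from $\eq$. In the second case, each of these equilibria captures an orbit that should have converged to $\eq$.

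\subsection{Stable mixed equilibria}\label{sec:games}
We define three polymatrix games by listing the payoff of each action. An action named $0$ always pays $0$. Indices $j$ are taken modulo $3$.

\para{The game $\GI$}
Players $j=1,2,3$ have actions $\{0,1\}$ and play $1$ with probability $m_j$. The payoffs are
\[
v_{j,1}=m_{j-1}-2m_{j+1}.
\]

\para{The game $\GII$}
Player $1$ has actions $\{0,+,-\}$ and plays $\pm$ with probability $a_\pm$. Player $2$ has actions $\{0,1\}$ and plays $1$ with probability $b$. Player $3$ has actions $\{H,T,1\}$ and plays $1$ with probability $c$. With $a=a_++a_-$ and $\xi=x_H-x_T$, the payoffs are
\[
v_{1,\pm}=\pm\xi+c-2b,\qquad v_{2,1}=a-2c,\qquad
v_{3,1}=b-2a,\qquad v_{3,H}=-v_{3,T}=a_--a_+ .
\]

\para{The game $\GIII$}
Players $j=1,2,3$ have actions $\{0,1\}$, player $4$ has $\{0,+,-\}$ and player $5$ has $\{H,T\}$. With the same notation and $m=m_1+m_2+m_3$, the payoffs are
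\[
v_{j,1}=a+m_{j-1}-2m_{j+1},\qquad v_{4,\pm}=\pm\xi-2m,\qquad
v_{5,H}=-v_{5,T}=a_--a_+ .
\]

\medskip
In each game, let $\eq$ be the profile in which every player who has action $0$ plays it, and the remaining player, if any, plays $\frac12H+\frac12T$. Since $v(\eq)=0$, this is an equilibrium that is not quasi-strict.

\begin{theorem}\label{thm:stable}
The equilibrium $\eq$ is globally asymptotically stable:
\begin{enumerate}
\item[(a)] in $\GI$, where it is pure but not strict, for all regularizers;
\item[(b)] in $\GII$, where it is mixed, whenever the regularizer of player $2$ is log-Lipschitz;
\item[(c)] in $\GIII$, where it is mixed, for all regularizers.
\end{enumerate}
\end{theorem}

One may add players who have a strictly dominant action and affect nobody else. Combining this with Theorem~\ref{thm:two} gives the exact threshold.

\begin{corollary}
Let $N\ge2$. For fast regularizers, asymptotic stability implies strictness in all $N$-player games if and only if $N=2$. Under exponential weights, some $N$-player game has an asymptotically stable mixed equilibrium if and only if $N\ge3$.
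\end{corollary}

The intuition behind the mixed examples is mechanical. The difference $y_+-y_-$ is the position of a particle with velocity $2\xi$, and the actions $+$ and $-$ are walls that reflect it. A cyclic competition of Rock--Paper--Scissors type \cite{HS} pulls the walls apart, at a speed that tends to zero but is not integrable. As in the Fermi--Ulam model \cite{Ula}, a particle loses speed when it hits a receding wall, so $\xi\to0$. Volume is preserved because the position of the particle spreads over an ever longer interval.

\section{Concluding remarks}

For the entropic and non-steep regularizers, mixed equilibria of generic games attract almost no orbits. With two players, strictness characterizes asymptotic stability even in degenerate games. With more players, ties can make a mixed equilibrium the limit of every orbit, so genericity cannot be removed from \cite[Theorem~2]{FVLMP}. Likewise, the statement that asymptotically stable sets contain a pure profile \cite[Theorem~3]{FVLMP} depends on admitting boundary orbits.

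We leave three questions open. We do not know whether Corollary~\ref{cor:generic} holds for slow regularizers outside polymatrix games; the game in Proposition~\ref{prop:tsallis} is not generic. We do not know whether Theorem~\ref{thm:two} holds for slow regularizers at non-isolated equilibria. Finally, for the Euclidean regularizer we only show that the least number of players that allows an asymptotically stable mixed equilibrium is three, four or five.

\appendix

\section{Basic properties of the FTRL dynamics}

Our main tool is the Fenchel coupling of \cite{MS,MZ},
\[
F_i(p_i,y_i)=h_i(p_i)+h_i^*(y_i)-\ip{y_i}{p_i},\qquad F(p,y)=\sum\nolimits_iF_i(p_i,y_i).
\]
Writing $x=Q(y)$, we have
\begin{equation}\label{eq:F}
F(p,y)=h(p)-h(x)+\ip{y}{x-p}.
\end{equation}
Parts (a) and (b) below are standard. Part (c), known as reciprocity, is automatic on simplices.

\begin{lemma}\label{lem:fenchel}
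For every $p\in\X$, the following hold, and likewise for each player separately:
\begin{enumerate}
\item[(a)] $F(p,y)\ge\frac K2|Q(y)-p|^2$;
\item[(b)] $\frac{d}{dt}F(p,y(t))=\ip{v(x(t))}{x(t)-p}$ along \eqref{eq:FTRL};
\item[(c)] $F(p,y^n)\to0$ whenever $Q(y^n)\to p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $Q(y)$ minimizes the $K$-strongly convex function $h-\ip{y}{\cdot}$. Part (b) follows from $\nabla h_i^*=Q_i$. For (c), if $x=Q(y)$ is close to $p$, then $2x-p\in\X$. Optimality of $x$ gives $\ip{y}{x-p}\le h(2x-p)-h(x)$. By \eqref{eq:F}, $F(p,y)\le h(p)+h(2x-p)-2h(x)$, and this tends to $0$ as $x\to p$.
\end{proof}

\begin{lemma}\label{lem:tail}
Fix a player, and let $x=Q(y)$ and $s=y_\alpha-y_\beta>0$.
\begin{enumerate}
\item[(a)] The product $sx_\beta$ is bounded, and it tends to $0$ uniformly as $s\to\infty$.
\item[(b)] If $h$ is fast or H\"older continuous, then $x_\beta\le Cs^{-1-\delta}$ for some $C,\delta>0$.
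\item[(c)] $|Q(y)-Q^S(y)|\to0$ uniformly as $\gap_S(y)\to\infty$. If $h$ is Lipschitz, the difference vanishes for large gaps.
\end{enumerate}
Moreover, the limit of a convergent orbit $x(t)$ is a Nash equilibrium.
\end{lemma}

\begin{proof}
Let $\Omega$ be the modulus of continuity of $h$ in the sup norm. Comparing $x$ with the strategy that moves the mass $x_\beta$ to $\alpha$, we get $sx_\beta\le\Omega(x_\beta)$. Hence $x_\beta\le\Omega(1)/s$ and $sx_\beta\le\Omega(\Omega(1)/s)$, which proves (a). If $\Omega(r)\le Cr^{\gamma}$ with $\gamma\in(0,1)$, then $x_\beta\le(C/s)^{1/(1-\gamma)}$. If $h$ is fast, take $S=\A\setminus\{\beta\}$ in Definition~\ref{def:fast}. This proves (b).

For (c), move all the mass outside $S$ to the best-scoring action of $S$, and call the result $x'$. If the gap is positive, then $\ip{y}{x'}\ge\ip{y}{x}$, so
\[
F(Q^S(y),y)\le F(x',y)\le h(x')-h(x).
\]
The right side tends to $0$ uniformly by (a), and Lemma~\ref{lem:fenchel}(a) applies. If $h$ is Lipschitz, then $sx_\beta\le Cx_\beta$. Thus $x$ is supported in $S$ once the gap exceeds $C$.

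Finally, suppose that $x(t)\to\eq$ and $v_{i\alpha}(\eq)>v_{i\beta}(\eq)$. Then $y_{i\alpha}-y_{i\beta}\to\infty$, so $\eq_{i\beta}=0$ by (a).
\end{proof}

The next lemma is the volume preservation property of \cite{FVLMP}. We include a proof because our choice maps are only Lipschitz.

\begin{lemma}\label{lem:volume}
The flows $\Phi_t$, $\Psi_t$ and $\psi_t$ preserve Lebesgue measure.
\end{lemma}

\begin{proof}
Each field is bounded and Lipschitz, and its component for player $i$ does not depend on the coordinates of player $i$. Its mollifications inherit these properties. They are therefore divergence-free, and their flows preserve volume by Liouville's formula. These flows converge uniformly to the original one on bounded time intervals. Hence the original flow preserves the integral of every continuous function with compact support.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
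Sufficiency is the Lyapunov argument of \cite{MS}. Near a strict equilibrium, $\ip{v(x)}{x-\eq}\le-c|x-\eq|$ for some $c>0$. By Lemma~\ref{lem:fenchel}, each small sublevel set $\{F(\eq,\cdot)<\delta\}$ is forward invariant and contains $Q^{-1}(U)$ for some neighborhood $U$ of $\eq$. This gives stability. Within such a set, as long as $F\ge\eps$, Lemma~\ref{lem:fenchel}(c) shows that $F$ decreases at a rate bounded below in terms of $\eps$ alone. So the attraction is uniform.

Conversely, let $\eq$ attract $Q^{-1}(U)$ uniformly, with $U$ open, and let $S_i\supseteq\supp(\eq_i)$. Fix $w$ with $Q^S(w)\in U$ and let $z=(-R,\dots,-R)$. Lemma~\ref{lem:tail}(c) and Gr\"onwall's inequality give $Q(\Phi_t(w,z))\to Q^S(\psi_t(w))$ as $R\to\infty$, for each $t\ge0$. Hence $\eq$ is uniformly attracting in the game restricted to $S$.

Suppose that $\eq$ is mixed, and take $S_i=\supp(\eq_i)$. For small $r$, the set $G_r=\{w:|Q^S(w)-\eq|<r\}$ is bounded by Lemma~\ref{lem:tail}(a), and $G_r\setminus G_{r/2}$ has nonempty interior. But $\psi_t(G_r)\subseteq G_{r/2}$ for large $t$, which contradicts Lemma~\ref{lem:volume}.

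Suppose that $\eq$ is pure but not a strict equilibrium. Then some player has a deviation that does not lower their payoff. On the corresponding edge of $\X$, the probability of this deviation is nondecreasing in time, which is again a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:null}}\label{app:null}

We first describe the dynamics near a quasi-strict equilibrium $\eq$ when the regularizers are smooth. Use the coordinates of Section~\ref{sec:faces} with $S_i=\supp(\eq_i)$. For $x$ in the relative interior of this face, $Q^S(w)=x$ holds exactly when $w$ is the gradient of $h$ along the face at $x$. This gradient map is a local $C^1$ diffeomorphism, by smoothness and strong convexity. After translating $w$, we thus have the following facts:
\begin{itemize}
\item $Q^S(w)\to\eq$ if and only if $w\to0$;
\item $f$ is $C^1$ near $0$, $f(0)=0$, and $J=Df(0)$ has zero diagonal;
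\item every coordinate of $g(0)$ is at most $-2c_0$ for some $c_0>0$, by quasi-strictness.
\end{itemize}
Along an orbit that converges to $\eq$ we have $\dot z\to g(0)$. Together with Lemma~\ref{lem:tail}(c), this gives
\begin{equation}\label{eq:conv}
\max\nolimits_\beta z_\beta(t)\le-c_0t+O(1),\qquad w(t)\to0 .
\end{equation}
If the regularizers are fast, then also
\begin{equation}\label{eq:fast}
|V(\zeta)-V^S(\zeta)|\le C\exp(c\max\nolimits_\beta z_\beta).
\end{equation}
When $\ell=0$, we have $V=V^S$ and all statements about $z$ are void.

By Fubini's theorem, it suffices to show that the basin $\B\subseteq\R^{k+\ell}$, which is a Borel set, is null. Since $\eq$ is mixed, $k\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm:null}(a)]
Put $\gamma=cc_0/2$. We will choose a Euclidean norm on $\R^k$ and a radius $r>0$ below. Let $\B_n$ be the set of $\zeta\in\B$ with $|\zeta|\le n$ whose orbit satisfies
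\[
|w(t)|\le r,\qquad |V(\zeta(t))-V^S(\zeta(t))|\le\tfrac14\gamma re^{-\gamma t}\qquad\text{for all }t\ge0 .
\]
By \eqref{eq:conv} and \eqref{eq:fast}, every orbit in $\B$ lies in some $\B_n$ at some integer time. By Lemma~\ref{lem:volume}, it is enough to prove that $\vol\B_n=0$. Since $J$ has trace zero, there are two cases.

\smallskip\noindent\emph{Case 1: $J$ has an eigenvalue with positive real part.}
Let $4\lambda$ be the least positive real part. Split $\R^k=E^+\oplus E^-$ into the spectral subspaces for positive and for nonpositive real parts. Choose an inner product that makes them orthogonal, with $\ip{J\delta}{\delta}\ge3\lambda|\delta|^2$ on $E^+$ and $\ip{J\delta}{\delta}\le\lambda|\delta|^2$ on $E^-$. Choose $r$ so that $f-J$ is $(\lambda/2)$-Lipschitz on $\{|w|\le r\}$.

Let $\delta=\delta^++\delta^-$ be the difference between the $w$-components of two orbits starting in $\B_n$. Then $|\dot\delta-J\delta|\le\frac12\lambda|\delta|+\frac12\gamma re^{-\gamma t}$. So $d=|\delta^+|-|\delta^-|$ satisfies, almost everywhere,
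\[
\dot d\ge3\lambda|\delta^+|-\lambda|\delta^-|-\lambda|\delta|-\gamma re^{-\gamma t}\ge2\lambda d-\gamma re^{-\gamma t}.
\]
As $d$ is bounded, integrating from $t$ to $\infty$ gives $d(t)\le re^{-\gamma t}$. Hence every slice of $\Phi_t(\B_n)$ parallel to $E^+$ has diameter at most $re^{-\gamma t}$. On $\Phi_t(\B_n)$ we also have $|w|\le r$ and $|z|\le n+Ct$. Therefore
\[
\vol\B_n=\vol\Phi_t(\B_n)=O\big(e^{-\gamma t}(1+t)^\ell\big)\to0 .
\]

\smallskip\noindent\emph{Case 2: all eigenvalues of $J$ are purely imaginary.}
Choose an inner product with $|\ip{J\delta}{\delta}|\le\frac14\gamma|\delta|^2$. Choose $r$ so that $f-J$ is $(\gamma/4)$-Lipschitz on $\{|w|\le2r\}$. Fix $\zeta\in\B_n$ and $T>0$, and compare its orbit on $[0,T]$ with
\[
(\hat w(t),\hat z(t))=\Psi_{t-T}(\Phi_T(\zeta)).
\]
The difference $\delta=w-\hat w$ vanishes at $T$. As long as $|\hat w|\le2r$, the derivative of $|\delta|$ is at most $\frac12\gamma|\delta|+\frac14\gamma re^{-\gamma t}$ in absolute value. Integrating backward from $T$, we get
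\[
|\delta(t)|\le\int_t^Te^{\gamma(s-t)/2}\,\tfrac14\gamma re^{-\gamma s}\,ds\le\tfrac12re^{-\gamma t}.
\]
In particular $|\hat w|\le3r/2$, so the estimate holds on all of $[0,T]$. Since $g$ is Lipschitz,
\[
|\hat z(0)-z(0)|\le\int_0^T\big(C|\delta(t)|+\tfrac14\gamma re^{-\gamma t}\big)\,dt\le C',
\]
with $C'$ independent of $T$ and $\zeta$. Thus $\Psi_{-T}\circ\Phi_T$ maps $\{\zeta\in\B_n:|w(T)|\le\eps\}$ into
\[
\psi_{-T}(\{|w|\le\eps\})\times\{|z|\le n+C'\}.
\]
By Lemma~\ref{lem:volume}, the former set has volume $O(\eps^k)$, uniformly in $T$. Each point of $\B_n$ belongs to it for all large $T$. Fatou's lemma gives $\vol\B_n=O(\eps^k)$, and $\eps>0$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:null}(b)]
For $d$ tangent to the face, let $Pd\in\R^k$ be the vector of payoff differences within the supports at $\eq+d$. The map $P$ is linear because the game is polymatrix. If $Pd=0$, then $\eq+\eps d$ is an equilibrium for small $\eps$, by quasi-strictness. As $\eq$ is isolated, $P$ is injective.

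Along an orbit that converges to $\eq$, the total mass $\mu(t)$ outside $S$ is integrable, by \eqref{eq:conv} and Lemma~\ref{lem:tail}(b). Write $x(t)-\eq=d(t)+O(\mu(t))$ with $d(t)$ tangent to the face. Then $\dot w=Pd+O(\mu)$. Since $w$ is bounded, so is $\int_0^td$, and hence so is $\int_0^t(x-\eq)$. As $v$ is affine, $z(t)-tg(0)$ is bounded.

Thus $\B$ is the union of the sets $\B_n'=\{\zeta\in\B:\sup_t|z(t)-tg(0)|\le n\}$. Applying $\Phi_T$ shows that $\{\zeta\in\B'_n:|w(T)|\le\eps\}$ has volume $O(\eps^k)$, uniformly in $T$. We conclude as in Case 2.
\end{proof}

\section{Proof of Proposition~\ref{prop:tsallis}}

The idea is that two dying actions drive a slow oscillation of the mixing players. Their scores drift apart, and this damps the oscillation.

\begin{proof}
Put $p=1/(1-q)\in(1,2)$ and fix $p/2<\mu<\kappa<1$. The choice function $\chi$ is the inverse of $x\mapsto(1-x)^{q-1}-x^{q-1}$. It is smooth, $\chi(0)=1/2$, and implicit differentiation gives
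\begin{equation}\label{eq:chi}
\chi(-t)\sim t^{-p},\qquad\chi'(-t)\sim pt^{-p-1},\qquad\chi''(-t)=O(t^{-p-2})\qquad(t\to\infty).
\end{equation}
Let $x_i$ be the probability that player $i$ plays $1$, and put $\xi_i=(x_i-\frac12)/\chi'(0)$. Action $0$ pays $0$, and action $1$ pays
\[
v_1=-1,\qquad v_2=-1+\xi_3,\qquad v_3=\xi_4,\qquad v_4=-x_1\xi_3+\frac\kappa p(x_2-x_1).
\]
Then $\eq=(0,0,\frac12,\frac12)$ is a mixed quasi-strict equilibrium.

Let $z_i=y_{i1}-y_{i0}$, and shift time so that $z_1=-t$. Put $u=z_2-z_1$, $a=z_3$, $s=z_4$, and
\[
\varphi=\frac{\chi-\frac12}{\chi'(0)},\qquad\omega=\sqrt{\chi(-t)},\qquad
\rho=\frac\kappa p\Big(\frac{\chi(u-t)}{\chi(-t)}-1\Big).
\]
Note that $\varphi(0)=0$ and $\varphi'(0)=1$. The dynamics become
\[
\dot u=\varphi(a),\qquad\dot a=\varphi(s),\qquad\dot s=\omega^2(\rho-\varphi(a)).
\]
Define $\sigma=s/\omega$, $\nu=(u+s/\omega^2)/t$ and $r=(a^2+\sigma^2+\nu^2)^{1/2}$. All asymptotic notation below refers to the joint limit $t\to\infty$, $r\to0$.

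Since $p<2$, we have $t\omega\to\infty$. Hence $u/t=\nu-\sigma/(t\omega)=\nu+o(r)$. By \eqref{eq:chi}, $t\,\partial_u\rho=\kappa+o(1)$ and $\partial_t\partial_u\rho=O(t^{-2})$. As $\rho$ vanishes at $u=0$, we obtain
\[
\rho=\kappa\nu+o(r),\qquad t\dot\rho=\kappa a+O(|\nu|)+o(r),\qquad
t\frac{d}{dt}\omega^{-2}=(p+o(1))\,\omega^{-2}.
\]
Let $\Pi$ be the primitive of $\varphi$ with $\Pi(0)=0$, and set
\[
E=\frac{\Pi(s)}{\omega^2}+\Pi(a)-\rho a,\qquad G=\frac{as}{t\omega^2}=o(r^2).
\]
Differentiating, we find $\dot E=\Pi(s)\frac{d}{dt}\omega^{-2}-\dot\rho a$ and $\frac{d}{dt}(t\nu)=\rho+s\frac{d}{dt}\omega^{-2}$. Therefore
\begin{align*}
t\dot E&=\tfrac p2\sigma^2-\kappa a^2+O(|a\nu|)+o(r^2),\\
t\dot G&=\sigma^2-a^2+O(|a\nu|)+o(r^2),\\
t\dot\nu&=-(1-\kappa)\nu+o(r).
\end{align*}
For a constant $M$, the function $W=E-\mu G+M\nu^2$ thus satisfies
\begin{align*}
W&=\tfrac12\sigma^2+\tfrac12a^2-\kappa a\nu+M\nu^2+o(r^2),\\
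t\dot W&=-(\mu-\tfrac p2)\sigma^2-(\kappa-\mu)a^2-2M(1-\kappa)\nu^2+O(|a\nu|)+o(r^2).
\end{align*}
The constant in $O(|a\nu|)$ does not depend on $M$. Fixing $M$ large, we obtain $c,C,r_0,t_0>0$ such that
\[
cr^2\le W\le Cr^2\quad\text{and}\quad t\dot W\le-cW\qquad\text{whenever $t>t_0$ and $r\le r_0$}.
\]
An orbit that starts with $t>t_0$ and $r<r_0\sqrt{c/C}$ therefore keeps $r<r_0$ and has $W=O(t^{-c})$. Then $a$, $s$ and $u/t$ tend to $0$, so $x(t)\to\eq$. These initial conditions form a nonempty open set of scores.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}

We first show that a quasi-strict equilibrium always captures some nearby orbit. The proof is the Lyapunov--Perron method, with compactness in place of contraction.

\begin{lemma}\label{lem:orbit}
Suppose that the regularizers are fast. If $\eq$ is a quasi-strict equilibrium and $U$ is a neighborhood of $\eq$, then some orbit with $x(0)\in U$ converges to $\eq$.
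\end{lemma}

\begin{proof}
We use the notation of Appendix~\ref{app:null}, now allowing $k=0$. Choose $\nu\in(0,cc_0)$ such that no eigenvalue of $J$ has real part $-\nu$. Let $P_-$ and $P_+$ be the spectral projections for real parts below and above $-\nu$. For small $r$ and large $R$, on the region $\{|w|\le r,\ \max_\beta z_\beta\le-R\}$ we have $Q\in U$, and all $z$-components of $V=(V_w,V_z)$ are at most $-c_0$.

Let $\mathcal K$ be the set of continuous paths $w\colon[0,\infty)\to\R^k$ with $|w(t)|\le re^{-\nu t}$. For $w\in\mathcal K$, solve $\dot z=V_z(w(t),z)$ with $z(0)=(-2R,\dots,-2R)$. Then $\max_\beta z_\beta(t)\le-R-c_0t$. By \eqref{eq:fast}, the function $\phi=V_w(w,z)-Jw$ satisfies
\[
|\phi(t)|\le\big(\eta(r)r+Ce^{-cR}\big)e^{-\nu t},
\]
where $\eta(r)\to0$ as $r\to0$. Define
\[
(\mathcal Tw)(t)=\int_0^te^{(t-s)J}P_-\phi(s)\,ds-\int_t^\infty e^{(t-s)J}P_+\phi(s)\,ds .
\]
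Then $|\mathcal Tw(t)|\le C_J(\eta(r)r+Ce^{-cR})e^{-\nu t}$, where $C_J$ depends only on $J$ and $\nu$. Taking $r$ small and then $R$ large gives $\mathcal T(\mathcal K)\subseteq\mathcal K$.

For the topology of locally uniform convergence, $\mathcal K$ is closed and convex, and $\mathcal T$ is continuous by dominated convergence. Its image is uniformly Lipschitz, because $\frac{d}{dt}\mathcal Tw=J\mathcal Tw+\phi$, and so it is relatively compact. The Schauder--Tychonoff theorem yields a fixed point. The corresponding pair $(w,z)$ is an orbit of $V$ with $w\to0$ and $\max_\beta z_\beta\to-\infty$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Strict equilibria are asymptotically stable by Proposition~\ref{prop:uniform}. Conversely, let $\eq$ be asymptotically stable. It is then an equilibrium. Let $S_i$ be the support of $\eq_i$ and let $T_i\supseteq S_i$ be the set of best replies of player $i$. Write $v_1(x)=Mx_2$. The tangent cone of $\Delta(T_i)$ at $\eq_i$ is
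\[
\mathcal C_i=\Big\{d\in\R^{T_i}:\sum\nolimits_\alpha d_\alpha=0,\ d_\beta\ge0\text{ for }\beta\in T_i\setminus S_i\Big\}.
\]
We extend vectors in $\R^{T_i}$ by zero when needed.

\smallskip\noindent\emph{Step 1: no nonzero $p\in\mathcal C_1$ satisfies $\ip{p}{Md}\ge0$ for all $d\in\mathcal C_2$.}
Suppose that such a $p$ exists. Fix $\alpha\in S_2$, and let $\mu$ be the mass of $x_2$ outside $T_2$. Moving this mass to $\alpha$ gives a strategy $x_2'$ with $x_2'-\eq_2\in\mathcal C_2$. Also $\ip{p}{M\eq_2}=0$, because $M\eq_2$ is constant on $T_1$. Hence
\begin{equation}\label{eq:monotone}
\ip{p}{v_1(x)}\ge\ip{p}{M(x_2-x_2')}\ge-C\mu .
\end{equation}
Choose a neighborhood $U$ of $\eq$ on which $v_{2\alpha}-v_{2\beta}\ge c_1>0$ for all $\beta\notin T_2$. Choose an open neighborhood $U'$ from which all orbits stay in $U$ and converge to $\eq$. Fix $\eps>0$ such that $\hat x=(\eq_1+\eps p,\eq_2)\in U'$.

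Take initial scores $y^n$ with $Q(y^n)\to\hat x$ and $y^n_{2\alpha}-y^n_{2\beta}\ge n$ for all $\beta\notin S_2$. For player $1$ this is possible because the image of $Q_1$ is dense. For player $2$, note that $\eq_2$ is in the image of $Q_2^{S_2}$ and apply Lemma~\ref{lem:tail}(c).

For large $n$, the orbit from $y^n$ has $y_{2\alpha}-y_{2\beta}\ge n+c_1t$ for all $\beta\notin T_2$. By Lemma~\ref{lem:tail}(b), $\int_0^\infty\mu\to0$ as $n\to\infty$. Now consider
\[
G(t)=F_1(\eq_1,y_1(t))-F_1(\hat x_1,y_1(t))=h_1(\eq_1)-h_1(\hat x_1)+\eps\ip{p}{y_1(t)}.
\]
Lemma~\ref{lem:fenchel} gives $G(0)\ge\frac K2\eps^2|p|^2-o(1)$ as $n\to\infty$. By \eqref{eq:monotone}, $\inf_tG(t)>0$ for large $n$. On the other hand, $G(t)\le F_1(\eq_1,y_1(t))\to0$, because the orbit converges to $\eq$. This is a contradiction.

\smallskip\noindent\emph{Step 2: a segment of quasi-strict equilibria.}
The polar cone of $\mathcal C_1$ in $\R^{T_1}$ is
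\[
\mathcal P=\{\eta:\eta_\alpha\ge\eta_\beta\text{ for all }\alpha\in S_1,\ \beta\in T_1\}.
\]
Let $M'$ consist of the rows of $M$ indexed by $T_1$. By Step 1, the only linear functional that is nonnegative on the polyhedral cone $M'\mathcal C_2-\mathcal P$ is zero. So this cone is all of $\R^{T_1}$. Relative interiors commute with linear maps and with sums \cite[Theorem~6.6 and Corollary~6.6.2]{Roc}. Hence there is $d\in\ri\mathcal C_2$ with $M'd\in\ri\mathcal P$.

Explicitly, $d$ is positive on $T_2\setminus S_2$, while $Md$ is constant on $S_1$ and strictly smaller on $T_1\setminus S_1$. It follows that $x^\eps=(\eq_1,\eq_2+\eps d)$ is a quasi-strict equilibrium, with supports $S_1$ and $T_2$, for all small $\eps>0$.

\smallskip\noindent\emph{Step 3: conclusion.}
If $\eq$ is isolated, then $d=0$. If the regularizers are fast, Lemma~\ref{lem:orbit} gives orbits that start arbitrarily close to $x^\eps$ and converge to $x^\eps$. As $\eq$ is attracting, we again get $d=0$. In both cases $\eq=x^\eps$ is quasi-strict. Its basin contains a nonempty open set, so it is pure by Theorem~\ref{thm:null}. It is therefore strict.
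\end{proof}

\section{Proof of Theorem~\ref{thm:stable}}

Stability follows from the Fenchel coupling. For attraction, we show that if the coupling had a positive limit, the actions $\pm$ would be played often enough to dissipate an infinite amount of it.

\subsection{Dissipation}
Expanding the payoffs of Section~\ref{sec:games} gives $\ip{v(x)}{x-\eq}=-D(x)$, where
\[
D=\begin{cases}
m_1m_2+m_2m_3+m_3m_1&\text{in }\GI,\\
ab+bc+ca&\text{in }\GII,\\
am+m_1m_2+m_2m_3+m_3m_1&\text{in }\GIII.
\end{cases}
\]
Thus $F(t)=F(\eq,y(t))$ is nonincreasing, and $\eq$ is stable by Lemma~\ref{lem:fenchel}.

From now on, fix an arbitrary orbit; constants may depend on it. We have $F(t)\downarrow F_\infty\ge0$ and $\int_0^\infty D<\infty$. We must prove that $F_\infty=0$.

For an action $\beta$ of player $i$ outside the support of $\eq_i$, put $z_\beta=y_{i\beta}-\ip{y_i}{\eq_i}$. We write $z_j$ for action $1$ of player $j$, and $z_\pm$ for the actions $\pm$. Put also $w=(y_H-y_T)/2$. In all three games $\ip{v_i(x)}{\eq_i}=0$, so
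\[
\dot z_\beta=v_{i\beta}(x),\qquad\dot w=a_--a_+ .
\]
For every $p\in\X$ we have $\ip{y}{p-\eq}\le F(\eq,y)+h(p)-h(\eq)$. Applying this to unilateral deviations gives a constant $R>0$ such that
\begin{equation}\label{eq:R}
z_\beta(t)\le R,\qquad|w(t)|\le R\qquad\text{for all }t\ge0 .
\end{equation}

Let $A,B,C,M_j,\Xi$ be the integrals of $a,b,c,m_j,\xi$ over $[0,t]$. Put $L=1+B$ in $\GII$ and $L=1+M_1+M_2+M_3$ in $\GIII$. In both games,
\begin{equation}\label{eq:L}
\int_0^t(x(s)-\eq)\,ds=O(L(t)).
\end{equation}
Indeed, in $\GII$ the bounds \eqref{eq:R} on $z_\pm$ and $z_2$ give $|\Xi|+C\le2B+O(1)$ and $A\le2C+O(1)$. In $\GIII$ the bounds on $z_\pm$ give $|\Xi|\le2L+O(1)$, and $A=O(L)$ follows from the identity
\begin{equation}\label{eq:sum}
z_1+z_2+z_3=3A-L+O(1).
\end{equation}

\begin{lemma}\label{lem:clock}
In $\GI$ and $\GIII$, $m_j(t)\to0$ for each $j$. In $\GII$, if the regularizer of player $2$ is log-Lipschitz, then $\int_0^\infty|\dot b|<\infty$ and $b(t)\to0$.
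\end{lemma}

\begin{proof}
In $\GI$ and $\GIII$, the coupling $F_j$ of player $j$ satisfies $|\dot F_j|=m_j|v_{j,1}|\le2D$, so it converges. Suppose that its limit is positive. By Lemma~\ref{lem:fenchel}(c), $m_j$ is then eventually bounded away from $0$. Since $D\ge m_jm_{j-1}$, the function $m_{j-1}$ is integrable. But $\dot z_{j+1}\ge m_j-2m_{j-1}$, so $z_{j+1}\to\infty$, contrary to \eqref{eq:R}. Hence $F_j\to0$ and $m_j\to0$.

In $\GII$ we have $|\dot b|\le\Lambda b|a-2c|\le2\Lambda D$, so $b$ has finite variation and converges. If its limit were positive, $a$ would be integrable. Then $\dot z_3=b-2a$ would give $z_3\to\infty$, again contrary to \eqref{eq:R}.
\end{proof}

This proves Theorem~\ref{thm:stable}(a). It also shows that $\dot L\to0$ in cases (b) and (c).

\subsection{The time between reflections}

\begin{lemma}\label{lem:bounce}
In cases \textup{(b)} and \textup{(c)}, suppose that $F_\infty>0$. Then $A(t)\to\infty$. Put
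\[
t_n=\min\{t:A(t)=n\},\qquad I_n=[t_n,t_{n+1}],\qquad L_n=L(t_n).
\]
Then $|I_n|\le\kappa L_n$ for some constant $\kappa$ and all $n$. Moreover, $L_n\to\infty$ and $L_{n+1}/L_n\to1$.
\end{lemma}

\begin{proof}
For $\lambda>0$, let $I=[t,t+\lambda L(t)]$, and let bars denote averages over $I$. Since $\dot L\to0$, we have $L(t+\lambda L(t))/L(t)\to1$ as $t\to\infty$. By \eqref{eq:L}, $|\bar x-\eq|\le C_0/\lambda$ for all large $t$, with $C_0$ independent of $\lambda$.

In the present coordinates, \eqref{eq:F} reads
\[
F=h(\eq)-h(x)+\sum\nolimits_\beta z_\beta x_\beta+w\xi ,
\]
where $\beta$ runs over the actions outside the support. On $I$, the function $w$ differs from $w(t)$ by at most $\int_Ia$, and $|\xi|\le1$. Averaging over $I$, and using Jensen's inequality and \eqref{eq:R}, we get
\[
F_\infty\le\Big[h(\eq)-h(\bar x)+R\sum\nolimits_\beta\bar x_\beta+R|\bar\xi|\Big]+\int_Ia .
\]
Fix $\lambda$ so large that the bracket is at most $F_\infty/2$ for all large $t$. Then $\int_Ia\ge F_\infty/2$.

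Concatenating $\lceil2/F_\infty\rceil$ such intervals gives a constant $\kappa$ with $A(t+\kappa L(t))\ge A(t)+1$ for all large $t$. So $A\to\infty$ and $|I_n|\le\kappa L_n$ for large $n$, hence for all $n$ after enlarging $\kappa$. Finally, $L_n\to\infty$ because $A=O(L)$, and $L_{n+1}/L_n\to1$ because $\dot L\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}(b)]
Suppose that $F_\infty>0$. Since $\int_{I_n}a=1$,
\[
\max_{I_n}b\le\min_{I_n}b+\int_{I_n}|\dot b|\le\int_{I_n}\big(ab+|\dot b|\big).
\]
The right side is summable in $n$, by $ab\le D$ and Lemma~\ref{lem:clock}. As $L_{n+1}\le L_n(1+\kappa\max_{I_n}b)$, the sequence $L_n$ is bounded. This contradicts Lemma~\ref{lem:bounce}.
\end{proof}

\subsection{Arbitrary regularizers}
For a general regularizer we have no bound on the variation of $m_j$. We use instead the term $a$ in $v_{j,1}$, which raises all three scores $z_j$ at each reflection. Recall that $m_j=\chi_j(z_j)$ with $\chi_j$ nondecreasing.

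\begin{proof}[Proof of Theorem~\ref{thm:stable}(c)]
Suppose that $F_\infty>0$.

\smallskip\noindent\emph{Step 1: $n=o(L_n)$.}
Fix $\delta>0$. Since $am\le D$ and $L\to\infty$, there is a time $\tau$ with $\int_\tau^\infty am\le\delta^2$ and $m(\tau)>0$. Let $0<\eps<\max_jm_j(\tau)$. Choose $\theta_j$ with $\chi_j(\theta_j)=\eps$, and put
\[
\phi(t)=\min\big\{0,\ \max\nolimits_j(z_j(t)-\theta_j)\big\}.
\]
This function is Lipschitz, and $\phi(\tau)=0$. On $\{\phi<0\}$ all $m_j$ are at most $\eps$, so $\dot\phi\ge a-2\eps$ almost everywhere there. On $\{\phi=0\}$ we have $m\ge\eps$, and $\dot\phi=0$ almost everywhere. Since $\phi(t)\le\phi(\tau)$, it follows that
\[
\int_{[\tau,t]\cap\{\phi<0\}}a\le2\eps t,\qquad
\int_{[\tau,t]\cap\{\phi=0\}}a\le\frac1\eps\int_\tau^\infty am\le\frac{\delta^2}\eps .
\]
For large $t$ we may take $\eps=\delta/\sqrt t$, which gives $A(t)\le A(\tau)+3\delta\sqrt t$. As $\delta$ is arbitrary, $A(t)=o(\sqrt t)$. Lemma~\ref{lem:bounce} gives $t_n\le\kappa nL_n$. Hence $n=A(t_n)=o(\sqrt{nL_n})$, as claimed.

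\smallskip\noindent\emph{Step 2: choice of a starting time.}
Now let $\eps=1/100$. Every sufficiently large $n$ has the following properties:
\begin{enumerate}
\item[(i)] $z_j(t_n)\le-L_n/4$ for some $j$;
\item[(ii)] $r\le\eps L_r$ for all $r\ge n$, and $\kappa\int_{t_n}^\infty am\le\eps$;
\item[(iii)] for all $j$ and all $k\ge n$, if $z_j(t_k)\le-L_k/8$, then $\int_{t_k}^{t_{k+3}}m_j\le1/2$.
\end{enumerate}
Properties (i) and (ii) follow from Step 1, \eqref{eq:sum} and the integrability of $D$. For (iii), note that on $[t_k,t_{k+3}]$ the score $z_j$ rises by at most $3+L_{k+3}-L_k=o(L_k)$. So $m_j=o(1/L_k)$ there by Lemma~\ref{lem:tail}(a), while the interval has length $O(L_k)$.

Fix such an $n$. After a cyclic relabeling, we may assume that (i) holds with $j=3$.

\smallskip\noindent\emph{Step 3: $z_3(t_r)\le-L_r/8$ for all $r\ge n$.}
This holds for $r=n$. Let $r>n$, and assume that it holds at every index $k$ with $n\le k<r$. For such $k$, and for $s\in I_k$ and $t\in I_{k+2}$, property (iii) gives
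\[
z_2(t)-z_2(s)\ge\int_{I_{k+1}}a-2\int_{t_k}^{t_{k+3}}m_3\ge0 .
\]
Since $\chi_2$ is nondecreasing,
\[
\max_{I_k}m_2\le\min_{I_{k+2}}m_2\le\int_{I_{k+2}}am_2 .
\]
Let $\Delta$ denote increments over $[t_n,t_r]$. Multiplying by $|I_k|\le\kappa L_r$, summing over $k$ and using (ii), we get $\Delta M_2\le\eps L_r$. Also $\Delta A=r-n\le\eps L_r$, and $\Delta M_3\le(r-n)/2\le\eps L_r$ by (iii). Consequently $\Delta M_1\ge L_r-L_n-2\eps L_r$. Therefore
\begin{align*}
z_3(t_r)&=z_3(t_n)+\Delta A+\Delta M_2-2\Delta M_1\\
&\le-\tfrac14L_n-2(L_r-L_n)+6\eps L_r\le-\tfrac18L_r ,
\end{align*}
which completes the induction.

\smallskip\noindent\emph{Step 4: conclusion.}
The bounds of Step 3 now hold for every $r>n$. Hence
\[
z_2(t_r)-z_2(t_n)=\Delta A+\Delta M_1-2\Delta M_3\ge(1-4\eps)L_r-L_n\longrightarrow\infty
\]
as $r\to\infty$. This contradicts \eqref{eq:R}. So $F_\infty=0$, and $x(t)\to\eq$.
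\end{proof}

\end{document}
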